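\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\mt}{{\mathcal T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}

\title{On Hilbert's multipliers for positive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11E25, 12D15, 14P05, 14H50}

\begin{abstract}
Hilbert proved in 1893 that a non-negative ternary form of degree $m$
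becomes a sum of squares after multiplication by a suitable
non-negative form of degree $m-4$. We show that $m-4$ is best possible
for every $m$, and that the theorem has no analogue in more variables.
Leaving aside quaternary quartics, for every $n \ge 4$ and every even
$m \ge 4$ there is a positive definite form of degree $m$ in $n$
variables which divides no non-zero sum of squares of smaller degree
than its own square.
\end{abstract}

\maketitle

\section{History and Overview}

Let $P_{n,m}$ be the cone of real forms of even degree $m$ in $n$
variables which are {\it psd}, that is, non-negative on $\rr^n$. We
write {\it sos} for ``a sum of squares of real forms''. In 1888,
Hilbert \cite{Hi1} proved that every form in $P_{n,m}$ is sos if and
only if $n \le 2$, $m=2$ or $(n,m)=(3,4)$.

He returned to ternary forms five years later \cite{Hi2}, and showed
that if $m \ge 4$ and $F \in P_{3,m}$, then there is a non-zero
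$Q \in P_{3,m-4}$ for which
\begin{equation}\label{hilbert}
QF = H_1^2+H_2^2+H_3^2.
\end{equation}
Since $Q$ is psd and has smaller degree than $F$, the theorem can be
applied to $Q$ in turn, and it follows by induction that $F$ is a sum
of squares of rational functions. Artin \cite{Ar} later reached this
conclusion in any number of variables, by a quite different argument.

Two questions remain about \eqref{hilbert}. Can $m-4$ be lowered? And
can the degree be made to drop at all when $n \ge 4$, so that
Hilbert's induction would go through there as well?

By a {\it multiplier} of a non-zero $F \in P_{n,m}$ we mean any
non-zero form $Q$ for which $QF$ is sos. Such a $Q$ is necessarily
psd, but it need not be sos. Let $\mu(n,m)$ be the least $k$ such that
every non-zero $F \in P_{n,m}$ has a multiplier of degree at most $k$.
As $F$ is a multiplier of itself,
\begin{equation}\label{trivial}
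\mu(n,m) \in \{0,2,\dots,m\}.
\end{equation}
The 1888 theorem lists the pairs with $\mu(n,m)=0$, and
\eqref{hilbert} gives $\mu(3,m) \le m-4$. We determine $\mu(n,m)$ for
every pair except $(4,4)$.

\begin{theorem}\label{main}
Suppose $m \ge 4$ is even.
\begin{enumerate}
\item $\mu(3,m) = m-4$.
\item If $n \ge 4$ and $(n,m) \neq (4,4)$, then $\mu(n,m)=m$.
\end{enumerate}
\end{theorem}

The earlier lower bounds known to us concern multipliers which are
themselves sos. Blekherman, Gouveia and Pfeiffer \cite{BGP} found
positive quartics whose sos multipliers have degree growing linearly
with $n$. In view of \eqref{trivial}, a bound of this kind does not
carry over to $\mu(n,m)$. The closest work is that of Blekherman,
Smith and Velasco \cite{BSV}, who obtained sharp bounds for sos
multipliers on curves and showed that some forms in $P_{3,m}$ have no
sos multiplier of degree less than $m-4$. Psd ternary quartics are
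sos, so this gives Theorem \ref{main}(1) for $m \le 10$. In the other
direction, Blekherman, Sinn, Smith and Velasco \cite{BSSV} extended
Hilbert's use of psd multipliers to other surfaces, and thereby
improved his bound for the denominators of ternary forms.

Whether $\mu(n,m) \le 2$ is the question of whether a quadratic
multiplier suffices, which is the subject of the recent preprint
\cite{Qu}; see also \cite{Pa}. For quartics this is the whole problem.
We do not treat the pair $(4,4)$, and we claim no priority for the
case $m=4$ of Theorem \ref{main}(2), which is included because it
costs only one more example. The new cases are $n=3$, $m \ge 12$ and
$n \ge 4$, $m \ge 6$.

We prove more than Theorem \ref{main}. An induction on the degree
could use psd forms of smaller degree on both sides of
\eqref{hilbert}. Accordingly, call a form
\begin{equation}\label{product}
H^2P_1\cdots P_r, \qquad r \ge 0,\quad P_i \text{ psd},\quad
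\deg P_i < m,
\end{equation}
an {\it $m$-product}. Every square is an $m$-product. The extra
freedom turns out to be of no use.

\begin{theorem}\label{strong}
Suppose $m \ge 4$ is even. Let $k=m-6$ if $n=3$ and $m \ge 6$, and let
$k=m-2$ if $n \ge 4$ and $(n,m) \neq (4,4)$. In these cases there is a
non-empty open set of positive definite forms $F \in P_{n,m}$ with the
following property: if $Q$ is a non-zero form of degree at most $k$,
then $QF$ is not a sum of $m$-products.
\end{theorem}

Our forms are perturbations of squares, as were Hilbert's in
\cite{Hi1}. Write $m=2d$. We start with a rational curve $G=0$ on a
surface, where $\deg G=d$, which has a large set $A$ of isolated real
points. We then take a form $f$ of degree $2d$ which is negative on
$A$ and positive at the other real points of the curve. A small
deformation $G_t$ of $G$ makes the isolated points disappear, and so
$G_t^2+cf$ is positive on the surface for small $c>0$. This
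deformation is the device of \cite{BSV}. In the limit, a multiplier
must still vanish on $A$. We use positivity on the whole surface,
rather than on the curve, to see that it is singular on $A$, and this
is too much for Bezout's Theorem. The choice of surface is then what
matters. The plane yields $k=m-6$, while the cubic surface $xyz=w^3$
yields $k=m-2$.

The paper is arranged as follows. Section two collects what we need
about curves on surfaces. Section three carries out the perturbation
on a general surface; see Theorem \ref{method}. In section four we
write down suitable curves on three surfaces, and count their isolated
points by elementary geometry. In section five we pass from surfaces
to forms and prove the two theorems above.

\section{Preliminaries}

Throughout, $X \subseteq \pp^{n-1}(\cc)$ is an irreducible surface of
degree $\de$ whose ideal is generated by $n-3$ real forms; the case
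$X=\pp^2$ is allowed. Let $R_j$ be the space of real forms of degree
$j$, modulo those which vanish on $X$, with $R_j=0$ for $j<0$. We fix
a norm on each $R_j$.

Let $X_\rr$ be the compact set of unit vectors in $\rr^n$ which
represent points of $X$. Real points are always represented by unit
vectors. Near a real point at which $X$ is non-singular, $X_\rr$ is a
two-dimensional manifold. Define the closed cone
\begin{equation}
R_{2j}^+ := \{P \in R_{2j}\ : \ P \ge 0 \text{ on } X_\rr\}.
\end{equation}
Suppose $P \in R_{2j}^+$ vanishes at a non-singular real point $p$ of
$X$. Then $P$ has a local minimum there, so it is {\it singular at
$p$}: in an affine chart, the differential of $P|_X$ vanishes at $p$.

We use two standard facts. Bezout's Theorem \cite[Thm.~I.7.7]{Ha} says
that if $0 \neq P \in R_j$, then
\begin{equation}\label{bezout}
\sum_Z i_Z(P)\deg Z = j\de,
\end{equation}
where $Z$ runs over the irreducible curves on which $P$ vanishes in
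$X$, and $i_Z(P) \ge 1$ is the intersection multiplicity. If $Z$ is
not contained in the singular locus of $X$, then $i_Z(P)$ is the order
of vanishing of $P$ along $Z$. The Unmixedness Theorem
\cite[Cor.~18.14]{Ei} says that a polynomial ideal of codimension $c$
with $c$ generators has no embedded primes. Such an ideal is therefore
prime if its zero set is irreducible and occurs with multiplicity one.

\begin{lemma}\label{curve}
Suppose $C \subset X$ is an irreducible curve of degree $d\de$ which
contains infinitely many non-singular real points of $X$, and suppose
$j<d$.
\begin{enumerate}
\item No non-zero element of $R_j$ vanishes on $C$.
\item No non-zero element of $R_{2j}^+$ vanishes on $C$.
\item If $0 \neq G \in R_d$ vanishes on $C$, then $C$ is the zero set
of $G$ in $X$, and every $h \in R_i$ which vanishes on $C$ lies in
$GR_{i-d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{bezout}. If
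$0 \neq P \in R_{2j}^+$ vanishes on $C$, then it is singular at
infinitely many points of $C$. Hence $i_C(P) \ge 2$, and
\eqref{bezout} gives $2d\de \le 2j\de$, which is false. In (3),
\eqref{bezout} shows that $C$ is the only component and that
$i_C(G)=1$. By unmixedness, $G$ and the equations of $X$ generate the
ideal of $C$. We may take real parts in $h=Gh'$.
\end{proof}

The next two lemmas are used in the perturbation.

\begin{lemma}\label{compact}
Suppose $u$ and $v$ are continuous real functions on a compact space,
$u \ge 0$, and $v>0$ wherever $u=0$. Then $v+\la u>0$ everywhere for
all large $\la$.
\end{lemma}
\begin{proof}
On the compact set where $v \le 0$, the function $u$ is bounded away
from zero and $v$ is bounded.
\end{proof}

\begin{lemma}\label{move}
Suppose $G,H \in R_d$, $G \neq 0$, and $p \in \cc^n$ represents a
non-singular point of $X$ with $G(p)=0$. For small real $t$ there are
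vectors $p_t \in \cc^n$, representing points of $X$, such that
$(G+tH)(p_t)=0$ and $p_t \to p$ as $t \to 0$.
\end{lemma}
\begin{proof}
Since $X$ is irreducible, $G$ does not vanish on a neighborhood of the
point. So there is a holomorphic map $\gamma$ from a disk to the cone
over $X$ for which $\gamma(0)=p$ and $G\circ\gamma$ is not identically
zero. By Hurwitz's Theorem, $(G+tH)\circ\gamma$ has zeros $z_t \to 0$.
Take $p_t=\gamma(z_t)$.
\end{proof}

We now describe the curves we want. Let $\phi=(\phi_1,\dots,\phi_n)$
consist of real binary forms of degree $d\de$ with no common zero.
Suppose that $\phi$ maps $\pp^1=\cc\cup\{\infty\}$ into $X$ and is
one-to-one outside a finite set. Its image $C$ is then an irreducible
curve of degree $d\de$. We write $\phi(\tau)$ for $\phi(\tau,1)$, and
put
\begin{equation}\label{AB}
\begin{gathered}
\mt := \{\tau \in \cc\ : \ \operatorname{Im}\tau>0,\ \phi(\tau)
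\text{ is a real point of } \pp^{n-1}\},\\
A := \phi(\mt), \qquad B := \phi(\rr\cup\{\infty\}).
\end{gathered}
\end{equation}
Since $\phi(\bar\tau)=\overline{\phi(\tau)}$, the set of real points
of $C$ is $A \cup B$.

\begin{definition}
Suppose $1 \le e<d$. We say that $\phi$ is {\it solitary of type
$(d,e)$} if $\mt$ is finite, $X$ is non-singular at the points of $A$,
and $N=|\mt|$ satisfies
\begin{equation}\label{counts}
N=\dim R_e, \qquad 2N-2=ed\de, \qquad \dim R_d+N>d^2\de+1.
\end{equation}
\end{definition}

In this case $N \ge 2$, and $C$ is not contained in the singular locus
of $X$. Thus $X$ is non-singular at all but finitely many points of
the infinite set $B$, and Lemma \ref{curve} applies to $C$.

\begin{lemma}\label{solitary}
Suppose $\phi$ is solitary of type $(d,e)$.
\begin{enumerate}
\item $|A|=N$, and an element of $R_e$ can be given arbitrary real
values on $A$.
\item $A \cap B=\emptyset$.
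\item There is a non-zero $G \in R_d$ whose zero set in $X$ is $C$.
\item No non-zero $Q \in R_{2e}^+$ vanishes on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau \in \mt$, write $\phi(\tau)=c_\tau a_\tau$, where
$a_\tau \in X_\rr$ and $0 \neq c_\tau \in \cc$. If $0 \neq h \in R_e$,
then $h\circ\phi$ is a real binary form of degree $2N-2$, which is
non-zero by Lemma \ref{curve}(1). It cannot vanish at all $2N$ points
of $\mt\cup\overline{\mt}$. Therefore the map
$h \mapsto (h(a_\tau))_{\tau\in\mt}$ from $R_e$ to $\rr^N$ is
injective, hence bijective. This proves (1).

Suppose that $\tau \in \mt$ and $\rho \in \rr\cup\{\infty\}$ have the
same image. Choose $\tau' \neq \tau$ in $\mt$, and $0 \neq h \in R_e$
which vanishes at $a_\sigma$ for all $\sigma \neq \tau'$. Then
$h\circ\phi$ has $2N-2$ non-real zeros and also vanishes at $\rho$.
This is one zero too many, and (2) follows.

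If $G \in R_d$, then $g=G\circ\phi$ is a real binary form of degree
$d^2\de$ which satisfies
\begin{equation}
\operatorname{Im}\bigl(c_\tau^{-d}g(\tau)\bigr)=0, \qquad
\tau \in \mt.
\end{equation}
These $N$ linear conditions on $g$ are independent, because
$d^2\de \ge 2N-1$ and a real polynomial of degree at most $2N-1$ can
take arbitrary complex values on $\mt$. Thus the map
$G \mapsto G\circ\phi$ has rank at most $d^2\de+1-N<\dim R_d$. Any
non-zero element of its kernel proves (3), by Lemma \ref{curve}(3).

Finally, suppose $Q \in R_{2e}^+$ vanishes on $A$. Then $Q$ is
singular at each point of $A$, so $Q\circ\phi$ has a multiple zero at
each of the $2N$ points of $\mt\cup\overline{\mt}$. Its degree is only
$4N-4$. Hence $Q$ vanishes on $C$, and $Q=0$ by Lemma \ref{curve}(2).
\end{proof}

\section{The perturbation}

In this section $\phi$ is solitary of type $(d,e)$, the sets $A$ and
$B$ are those of \eqref{AB}, and $G$ is given by Lemma
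\ref{solitary}(3). We fix one unit vector to represent each point of
$A$. The first step is to remove the isolated points.

\begin{lemma}\label{deform}
There exist $f \in R_{2d}$ and $H \in R_d$ such that $f=-1$ on $A$
and, for all sufficiently small $t>0$, $f$ is positive at every zero
of $G_t:=G+tH$ in $X_\rr$.
\end{lemma}
\begin{proof}
Let $b \in B$. Since $b \notin A$, there is a real linear form $\ell$
which vanishes at $b$ and at no point of $A$. By Lemma
\ref{solitary}(1), the elements of $\ell^{d-e}R_e \subseteq R_d$ take
arbitrary values on $A$, and they all vanish at $b$. Subtract one of
them from an element of $R_d$ which is non-zero at $b$. We obtain
$p_b \in R_d$ which vanishes on $A$ but not at $b$. As $B$ is compact,
finitely many of these elements, say $p_1,\dots,p_s$, have no common
zero on $B$. For large $\la$,
\begin{equation}
f := \la(p_1^2+\dots+p_s^2)-(x_1^2+\dots+x_n^2)^d
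\end{equation}
is positive on $B$, and it equals $-1$ on $A$.

Each $a \in A$ is an isolated zero of $G$ in $X_\rr$, and has a
neighborhood in $X_\rr$ which is a disk. A punctured disk is
connected, so there is a sign $\epsilon_a=\pm1$ such that
$\epsilon_aG \ge 0$ near $a$. Choose $H \in R_d$ with
$H(a)=\epsilon_a$ for all $a \in A$. On some open neighborhood $U_a$
of $a$ we have $\epsilon_aG \ge 0$ and $\epsilon_aH>0$. Thus $G_t$ has
no zero in $U_a \cup (-U_a)$ when $t>0$.

The points of $X_\rr$ which lie in none of the sets $\pm U_a$, and at
which $f \le 0$, form a compact set containing no zero of $G$. For
small $t$, it contains no zero of $G_t$ either.
\end{proof}

Let $K \subseteq R_{2d+2e}$ be the set of all products
\begin{equation}\label{K}
h^2P_1\cdots P_r, \qquad h \in R_j,\quad P_i \in R_{2j_i}^+,\quad
0<j_i<d,\quad j+\sum_{i=1}^r j_i=d+e.
\end{equation}
Here $r=0$ is allowed. The restriction to $X$ of any $2d$-product of
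degree $2d+2e$ belongs to $K$.

\begin{theorem}\label{method}
Suppose $\phi$ is solitary of type $(d,e)$. Then there exist
$F \in R_{2d}$ and a linear functional $L$ on $R_{2d+2e}$ such that:
\begin{enumerate}
\item $F>0$ on $X_\rr$;
\item $L(T) \ge 0$ for every $T \in K$;
\item $L(QF)<0$ for every non-zero $Q \in R_{2e}^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $f$ and $G_t$ from Lemma \ref{deform}. Choose a finite set
$B_0 \subset B$ consisting of more than $(2d+2e)d\de$ non-singular
points of $X$. For a constant $M>0$, define
\begin{equation}
L_0(T) := \sum_{b \in B_0}T(b)+M\sum_{a \in A}T(a).
\end{equation}
Let $S$ be the compact set of elements of norm one in $R_{2e}^+$. By
Lemma \ref{solitary}(4), $\sum_{a \in A}Q(a)$ has a positive minimum
for $Q \in S$. Since $f=-1$ on $A$, we may fix $M$ so large that
\begin{equation}\label{negative}
L_0(Qf)<0 \quad\text{for all } Q \in S.
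\end{equation}

For $0 \le j \le d+e$, choose a subspace $W_j$ with
\begin{equation}\label{split}
R_j=W_j\oplus GR_{j-d}.
\end{equation}
Let $K_1$ be the set of those products \eqref{K} in which $h \in W_j$
and $h,P_1,\dots,P_r$ all have norm one. There are only finitely many
choices of the degrees, so $K_1$ is compact. By Lemma
\ref{curve}(2),(3), none of these factors vanishes identically on $C$.
Hence if $T \in K_1$, then $T\circ\phi$ is a non-zero binary form of
degree $(2d+2e)d\de$, and $T$ is non-zero somewhere on $B_0$. Since
$T \ge 0$ on $X_\rr$,
\begin{equation}\label{positive}
L_0(T)>0 \quad\text{for all } T \in K_1.
\end{equation}

We now let the points move. For each $p \in A \cup B_0$, Lemma
\ref{move} supplies complex vectors $p_t \to p$, lying over $X$, with
$G_t(p_t)=0$. Define
\begin{equation}
L_t(T) := \operatorname{Re}\biggl(\sum_{b \in B_0}T(b_t)
+M\sum_{a \in A}T(a_t)\biggr).
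\end{equation}
Then $L_t$ is a real linear functional on $R_{2d+2e}$ which vanishes
on the multiples of $G_t$, and $L_t \to L_0$ as $t \to 0$. Conditions
\eqref{negative} and \eqref{positive} are strict inequalities on
compact sets. Condition \eqref{split} says that the linear map
$(w,h') \mapsto w+Gh'$ from $W_j\times R_{j-d}$ to $R_j$ is
invertible. So all three remain true for small $t$ when $L_0$ and $G$
are replaced by $L_t$ and $G_t$. Fix such a $t>0$ for which Lemma
\ref{deform} also applies, and put $L=L_t$.

By Lemmas \ref{deform} and \ref{compact}, there is $\la>0$ for which
\begin{equation}
F := f+\la G_t^2
\end{equation}
is positive on $X_\rr$. This is (1). Given a product \eqref{K}, write
$h=w+G_th'$ with $w \in W_j$. Then
\begin{equation}
L(h^2P_1\cdots P_r)=L(w^2P_1\cdots P_r) \ge 0,
\end{equation}
because $w^2P_1\cdots P_r$ is either zero or a positive multiple of an
element of $K_1$. This is (2). Finally, $L(QF)=L(Qf)<0$ for $Q \in S$,
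which gives (3).
\end{proof}

\section{Three surfaces}

The curves in this section are special rational Harnack curves; see
\cite{KO} and \cite{BSV} for the general theory. We need none of it,
since in each case the set $\mt$ can be listed.

Put $\ell_1=\tau$, $\ell_2=1-\tau$ and $\ell_3=-1$, and regard these
as binary linear forms with sum zero. If $\operatorname{Im}\tau>0$,
let $\al$ and $\be$ be the angles at $0$ and $1$ of the triangle with
vertices $0,1,\tau$. Then $\arg\ell_1=\al$ and $\arg\ell_2=-\be$, and
$\tau \mapsto (\al,\be)$ is a bijection from the upper half plane onto
\begin{equation}
\{(\al,\be)\ : \ \al>0,\ \be>0,\ \al+\be<\pi\}.
\end{equation}

One argument shows that all three maps below are one-to-one outside a
finite set. In each case there are an integer $\nu \ge 1$ and a
fractional linear function $b$ with $b(1)=0$ such that the point
$\phi(\tau)$ determines $\tau^\nu$ and $b(\tau)^\nu$, for
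$\tau \neq 0,\pm1,\infty$. If $\tau$ and $\tau'$ have the same image,
then $\tau'=\zeta\tau$ and $b(\zeta\tau)=\xi b(\tau)$ for some
$\nu$-th roots of unity $\zeta,\xi$. If the last equation holds for
infinitely many $\tau$, it holds identically. Setting $\tau=1$ then
gives $b(\zeta)=0$, so $\zeta=1$.

\begin{example}\label{plane}
Let $X=\pp^2$, so that $\de=1$ and $\dim R_j=\binom{j+2}2$. For
$d \ge 4$, let
\begin{equation}
\phi=(\ell_1^d,\ \ell_2^d,\ \ell_3^d).
\end{equation}
Here $\nu=d$ and $b=1-\tau$. The point $\phi(\tau)$ is real if and
only if $(\al,\be)=(i\pi/d,j\pi/d)$ for positive integers $i,j$ with
$i+j<d$. Thus
\begin{equation}
N=\binom{d-1}2=\dim R_{d-3}, \qquad 2N-2=(d-3)d, \qquad
\dim R_d+N=d^2+2,
\end{equation}
and $\phi$ is solitary of type $(d,d-3)$.
\end{example}

\begin{example}\label{cubic}
Let $X \subset \pp^3$ be the irreducible cubic surface $xyz=w^3$,
which is non-singular where $w \neq 0$. We have $\de=3$ and
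\begin{equation}
\dim R_j=\binom{j+3}3-\binom j3=\frac{3j(j+1)}2+1.
\end{equation}
For $d \ge 3$, let
\begin{equation}
\phi=\bigl(\ell_1^{3d},\ \ell_2^{3d},\ \ell_3^{3d},\
(\ell_1\ell_2\ell_3)^d\bigr).
\end{equation}
Here $\nu=3d$ and $b=1-\tau$, and $w \neq 0$ for non-real $\tau$. The
point $\phi(\tau)$ is real if and only if
$(\al,\be)=(\frac{i\pi}{3d},\frac{j\pi}{3d})$ for positive integers
$i,j$ with $i+j<3d$ and $i \equiv j \pmod 3$. Write $i=3i'+r$ and
$j=3j'+r$, where $r \in \{1,2,3\}$ and $i',j' \ge 0$. The inequality
becomes $i'+j' \le d-r$, and so
\begin{equation}
N=\binom{d+1}2+\binom d2+\binom{d-1}2=\frac{3d(d-1)}2+1=\dim R_{d-1}.
\end{equation}
Further, $2N-2=3d(d-1)$ and $\dim R_d+N=3d^2+2$. Thus $\phi$ is
solitary of type $(d,d-1)$.

We do not need the form $G$ explicitly, but it can be written down.
When $d=3$, the cubes $u_i=\ell_i^3$ satisfy
$(u_1+u_2+u_3)^3=27u_1u_2u_3$. Put
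$(x,y,z,w)=(u_1^3,u_2^3,u_3^3,u_1u_2u_3)$, $s=x+y+z$ and $q=xy+yz+zx$.
Then
\begin{equation}
\begin{aligned}
G &= \prod_{\omega^3=1}
\bigl((u_1+\omega u_2+\omega^2u_3)^3-27u_1u_2u_3\bigr)\\
&= (s-21w)^3+27w(27q-s^2+24sw+72w^2).
\end{aligned}
\end{equation}
This cubic has ten isolated real zeros on $X$, one of which is
$(1,1,1,1)$. It leads to quaternary sextics with no quartic
multiplier.
\end{example}

The square of a cubic is of no use in building a quartic, so for $m=4$
we need a surface defined by quadrics.

\begin{example}\label{quartic}
Let $X \subset \pp^4$ be given by $x_1x_2=x_3x_4=x_5^2$. The part with
$x_5 \neq 0$ is a copy of $(\cc\smallsetminus\{0\})^2$, along which
the two quadrics meet transversally. The rest consists of four lines.
Every component has dimension at least two, so $X$ is irreducible, and
by unmixedness the two quadrics generate its ideal. Thus $\de=4$,
$\dim R_1=5$ and $\dim R_2=13$. Define five binary octics by
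\begin{equation}
\phi(\tau)=\bigl(\tau^4(\tau-1)^4,\ (\tau+1)^4,\ \tau^4(\tau+1)^4,\
(\tau-1)^4,\ \tau^2(\tau^2-1)^2\bigr).
\end{equation}
They have no common zero. If $b=\frac{\tau-1}{\tau+1}$, then
$\phi(\tau)$ is proportional to
\begin{equation}
\bigl((\tau b)^2,\ (\tau b)^{-2},\ (\tau/b)^2,\ (\tau/b)^{-2},\
1\bigr),
\end{equation}
so we may take $\nu=4$.

For this example, let $\al=\arg\tau$ and $\be=\arg b$. The level sets
of $\be$ in the upper half plane are the circular arcs from $-1$ to
$1$, and each ray from the origin meets each arc once. Hence
$\tau \mapsto (\al,\be)$ is a bijection onto $(0,\pi)^2$. The point
$\phi(\tau)$ is real if and only if $2(\al\pm\be) \in \pi\zz$; that
is, $(\al,\be)=(i\pi/4,j\pi/4)$ with $1 \le i,j \le 3$ and
$i \equiv j \pmod 2$. Thus $N=5=\dim R_1$, $2N-2=8$ and
$\dim R_2+N=18>17$. Since $x_5 \neq 0$ at these five points, $\phi$ is
solitary of type $(2,1)$.
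\end{example}

\section{Forms without small multipliers}

Theorem \ref{method} says nothing about a multiplier which vanishes on
all of $X$. We avoid such multipliers by a small linear change of
variables; an argument of this kind is used in \cite{BGP}.

\begin{proof}[Proof of Theorem \ref{strong}]
First let $(n,m)=(3,6)$, so that $k=0$. By \cite{Hi1}, every ternary
$6$-product is sos, and some psd ternary sextic is not. The cone of
sos sextics is closed, so the positive definite sextics outside it
form a non-empty open set, as required.

In the remaining cases write $m=2d$ and $k=2e$. Use Example
\ref{plane} if $n=3$, Example \ref{cubic} if $n \ge 4$ and $d \ge 3$,
and Example \ref{quartic} if $n \ge 5$ and $d=2$. Regard $X$ as a
surface in $\pp^{n-1}$ by setting any extra variables equal to zero.
In each case $X$ carries a solitary map of type $(d,e)$, and is
defined by real forms $E_1,\dots,E_{n-3}$ of degree at most $d$.

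Take $F$ and $L$ from Theorem \ref{method}, and represent $F$ by a
form in $n$ variables. By Lemma \ref{compact} on the unit sphere,
\begin{equation}\label{lift}
F+\la\sum_{i=1}^{n-3}E_i^2\,(x_1^2+\dots+x_n^2)^{d-\deg E_i}
\end{equation}
is positive definite for large $\la$. Let $\mathcal U$ be the set of
all positive definite $F' \in P_{n,m}$ such that
\begin{equation}\label{U}
L(Q\cdot F'|_X)<0 \quad\text{for all non-zero } Q \in R_{2e}^+.
\end{equation}
It contains \eqref{lift}. It is open, because \eqref{U} need only be
checked on the compact set of $Q$ of norm one.

Suppose $F' \in \mathcal U$, and $QF'$ is a sum of $m$-products for
some non-zero form $Q$ of degree at most $2e$. Then $Q$ is psd. After
multiplying by a power of $x_1^2+\dots+x_n^2$, we may assume that
$\deg Q=2e$. Fix $a \in X_\rr$. Since $Q$ does not vanish on any
neighborhood of $a$ in $\rr^n$, there is an invertible real matrix
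$g$, as close to the identity as we like, with $Q(ga) \neq 0$. Choose
it so close that $F'\circ g \in \mathcal U$.

Now $Q\circ g$ restricts to a non-zero element of $R_{2e}^+$, so $L$
is negative on the restriction of $(Q\circ g)(F'\circ g)$, by
\eqref{U}. But this form is again a sum of $m$-products, and so its
restriction is a sum of elements of $K$. This contradicts Theorem
\ref{method}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are \eqref{hilbert} and \eqref{trivial}, and there is
nothing more to prove when $(n,m)=(3,4)$. In the other cases the lower
bounds follow from Theorem \ref{strong}, because squares are
$m$-products and multipliers have even degree.
\end{proof}

\begin{corollary}
Suppose $n \ge 4$, $m \ge 4$ is even and $(n,m) \neq (4,4)$. There is
a positive definite $F \in P_{n,m}$, with integer coefficients and no
complex singular point, such that every non-zero sos form divisible by
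$F$ has degree at least $2m$.
\end{corollary}
\begin{proof}
The non-singular forms are open and dense, so the open set of Theorem
\ref{strong} contains one with rational coefficients. Clear its
denominators.
\end{proof}

We close with two questions. Our proof uses compactness to choose $t$
and $\la$, and it would be interesting to have a quaternary sextic
with small integer coefficients and no quartic multiplier. Also, for
$m \le 8$ the form $Q$ in \eqref{hilbert} is automatically sos. We do
not know whether it can be chosen to be sos for every $m$. If it can,
then the least degree of a multiplier for ternary forms is $m-4$
whether or not the multiplier is required to be a sum of squares.

\end{document}
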